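\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\ #3&#4\end{smallmatrix}\right)}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Classification of Jacobi forms with Hecke duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bringmann and Heim defined a space of Jacobi forms of degree $2$ by Hecke duality relations and showed that it contains an Eisenstein series. We determine this space for every weight $k$ and every index $m$. If $k\geq4$ is even, it has a basis of Eisenstein series indexed by the square divisors of $m$. Otherwise it is zero. We then prove that the relation at a single prime already defines the same space. As a consequence we obtain invariance under all Hecke operators, for arbitrary index.
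\end{abstract}
\maketitle

\section{Introduction and statement of results}
In this paper we find all Jacobi forms of degree $2$ which satisfy the Hecke duality relation of Bringmann and Heim for at least one prime.

The model for this relation is the Maass Spezialschar, the space of Saito--Kurokawa lifts (see \cite{EZ85}). Heim \cite{He08} showed that a Siegel modular form of degree $2$ belongs to it precisely if the two embeddings of the elliptic Hecke operators act on the form in the same way. Heim and Murase \cite{HM10} extended this to orthogonal groups, and Garrett and Heim \cite{GH15} proved a duality of this kind for Ikeda lifts. It is also known that Saito--Kurokawa lifts can be recognized at one prime, because they violate the Ramanujan bound (see \cite{FPRS13} and the work of Pitale and Schmidt discussed there).

With a view to lifts of degree $3$, Bringmann and Heim \cite{BH07} studied the analogous condition on the space $J_{k,m}^2$ of Jacobi forms of degree $2$, weight $k\geq 1$ and index $m\geq 1$. Let $C(N,R)$ be the Fourier coefficients of $\Phi\in J_{k,m}^2$, where $N=\sm{n_{11}}{n_{12}/2}{n_{12}/2}{n_{22}}$ and $R=(r_1,r_2)$, and put
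\[
\Delta=\begin{pmatrix}D_1&D\\ D&D_2\end{pmatrix}:=R^tR-4mN .
\]
The coefficient is determined by $\Delta$ and by $R$ modulo $2m$, and is written $C_{r_1,r_2}(D_1,D_2,D)$. This symbol is $0$ if its arguments do not come from integers $n_{ij},r_i$. For a discriminant $d$ let $\chi_d:=\left(\frac d{\cdot}\right)$.

\begin{definition}[\cite{BH07}]
Let $p\nmid 2m$ be a prime and $p\bar p\equiv1\pmod{2m}$. The space $\E_{k,m}^{(p)}$ consists of those $\Phi\in J_{k,m}^2$ such that, for all integers $D_1,D_2,D,r_1,r_2$,
\begin{equation}\label{rel}
\begin{split}
\big(\chi_{D_1}(p)-\chi_{D_2}(p)\big)&\,C_{r_1,r_2}(D_1,D_2,D)\\
={}&p^{2-k}\big(C_{r_1,pr_2}(D_1,p^2D_2,pD)-C_{pr_1,r_2}(p^2D_1,D_2,pD)\big)\\
&+p^{k-1}\big(C_{r_1,\bar pr_2}(D_1,D_2/p^2,D/p)-C_{\bar pr_1,r_2}(D_1/p^2,D_2,D/p)\big).
\end{split}
\end{equation}
The intersection of these spaces over all $p\nmid 2m$ is denoted by $\E_{k,m}$.
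\end{definition}

Bringmann and Heim interpreted \eqref{rel} through two embedded Hecke operators $T^J(p)^\uparrow$ and $T^J(p)^\downarrow$. For $m=1$ and for prime $m$ they proved that $\E^{(p)}_{k,m}$ is stable under the Hecke operators at primes not dividing $2mp$. They also showed that the Eisenstein series $E_{k,m}^{J,2}$ of Siegel type lies in $\E_{k,m}$, whereas the Klingen Eisenstein series of eigenforms do not. The size of $\E_{k,m}$, and in particular the existence of cusp forms in it, was left open. We are not aware of later work which decides this.

Our first result gives the answer. For even $k\geq4$ and positive integers $t$ with $t^2\mid m$ put
\[
E_t(\TT,Z):=E^{J,2}_{k,m/t^2}(\TT,tZ)\in J_{k,m}^2 .
\]

\begin{theorem}\label{Basis}
Let $k$ and $m$ be positive integers. If $k\geq4$ is even, then the functions $E_t$ with $t^2\mid m$ form a basis of $\E_{k,m}$. For all other $k$ we have $\E_{k,m}=\{0\}$. In no case does $\E_{k,m}$ contain a non-zero cusp form.
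\end{theorem}

Next we show that one prime is enough. Thus Theorem \ref{Basis} also describes each of the spaces $\E_{k,m}^{(p)}$.

\begin{theorem}\label{OnePrime}
Let $k$ and $m$ be positive integers and let $p\nmid 2m$ be any prime. For $\Phi\in J_{k,m}^2$ the following are equivalent:
\begin{enumerate}
\item $\Phi\in\E_{k,m}^{(p)}$.
\item $\Phi|T^J(p)^\uparrow=\Phi|T^J(p)^\downarrow$.
\item $\Phi\in\E_{k,m}$.
\end{enumerate}
\end{theorem}

This removes all restrictions from the invariance theorem of \cite{BH07}. Here $G_2^J$ is the Jacobi group of degree $2$ and $\Gamma_2^J:=G_2^J(\Z)$.

\begin{theorem}\label{Invariance}
For all $k$, $m$ and $p\nmid 2m$, the spaces $\E_{k,m}$ and $\E_{k,m}^{(p)}$ are stable under the Hecke operator of every double coset $\Gamma_2^J\gamma\Gamma_2^J$ with $\gamma\in G_2^J(\Q)$. This includes the operators at $p$ and at the primes dividing $2m$.
\end{theorem}

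\noindent\textit{Three remarks.}

\noindent 1) It follows that a non-zero Fourier Jacobi coefficient of index $m$ of a Siegel cusp form of degree $3$ violates \eqref{rel} for every $p\nmid 2m$. So the relations cannot single out cuspidal lifts of degree $3$.

\noindent 2) It is asked in \cite{BH07} how $\E_{k,1}$ compares with distinguished spaces of half-integral weight. For even $k\geq 4$, Ibukiyama's isomorphism \cite{Ib92} maps it to the line spanned by one Eisenstein series.

\noindent 3) Theorem \ref{OnePrime} uses the theorem of Gan and Ichino \cite{GI18} on the discrete spectrum of the metaplectic group. It therefore rests on Arthur's classification \cite{Ar13}, whose outstanding inputs are treated in the preprints \cite{AGIKMS,HD26}. Theorem \ref{Basis} and the invariance of $\E_{k,m}$ are independent of this classification.

\smallskip
The proofs run as follows. In Section \ref{Hecke} we translate \eqref{rel} into a condition on Satake parameters, and in Section \ref{Eis} we reduce to cusp forms. In Section \ref{Mean} we average \eqref{rel} over primes, using the Rankin--Selberg theory of elliptic modular forms. In Section \ref{Last} we show that, on an irreducible cuspidal representation, the relation at one prime forces it at almost all primes which split in some quadratic field. Unlike in the Saito--Kurokawa case, bounds for Satake parameters do not finish the proof, since they allow parameters of Soudry and of Howe--Piatetski-Shapiro type. We exclude these by the averaging argument and a descent on the index. Schmidt \cite{Sc20} excluded the same types for paramodular forms by local methods, and Ishimoto \cite{Is20} earlier applied the work of Gan and Ichino to Jacobi forms of index $1$.

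\section{Basic facts about Jacobi forms}
We use the notation of \cite{BH07} and refer to \cite{EZ85,Zi89} for background. Let $e(x):=e^{2\pi ix}$, let $Sp_2$ be the symplectic group of $4\times4$ matrices, and put $\Gamma_2:=Sp_2(\Z)$ and $\Gamma:=SL_2(\Z)$. Let $P$ be the Siegel parabolic subgroup and $\Gamma_\infty:=P(\Z)$. The variables are $\TT=\sm{\tau}{u}{u}{\zeta}$ and $Z=(z_1,z_2)$. The group $G_2^J$ is the semidirect product of $Sp_2$ and the Heisenberg group $H$. The latter has the law
\begin{equation}\label{law}
(\lambda,\mu,\kappa)(\lambda',\mu',\kappa')=(\lambda+\lambda',\mu+\mu',\kappa+\kappa'+\lambda{\mu'}^t-\mu{\lambda'}^t)
\end{equation}
and acts by
\[
\Phi|(\lambda,\mu,\kappa)(\TT,Z)=e\big(m(\lambda\TT\lambda^t+2\lambda Z^t+\mu\lambda^t+\kappa)\big)\,\Phi(\TT,Z+\lambda\TT+\mu).
\]
Conjugation by $Sp_2$ acts linearly on $(\lambda,\mu)$ and fixes $\kappa$. The arrows $\uparrow$ and $\downarrow$ denote the embeddings of the Jacobi group of degree $1$ which belong to $(\tau,z_1)$ and $(\zeta,z_2)$.

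For a pair $Q=(N,R)$ and a $2\times2$ matrix $U$ we put $Q[U]:=(U^tNU,RU)$. This replaces $\Delta$ by $U^t\Delta U$, and
\begin{equation}\label{GL}
C(Q[U])=\det(U)^k\,C(Q)\qquad(U\in GL_2(\Z)).
\end{equation}
We have $C(Q)=0$ unless $\Delta$ is negative semi-definite. The form $\Phi$ is a cusp form if only definite $\Delta$ occur. There is a unique theta decomposition
\begin{equation}\label{theta}
\Phi=\sum_{r\in(\Z/2m\Z)^2}g_r(\TT)\,\Theta_r(\TT,Z),\qquad
\Theta_r(\TT,Z):=\sum_{x\equiv r\ (2m)}e\Big(\frac{x\TT x^t}{4m}+xZ^t\Big).
\end{equation}
The vector $(\Theta_r)$ transforms with weight $\frac12$ and index $m$ under a unitary representation of the double cover of $\Gamma_2$, whose kernel is a congruence subgroup. The $g_r$ are Siegel modular forms of weight $k-\frac12$, and they are cusp forms if and only if $\Phi$ is.

Let $p\nmid2m$. The operator $T^J(p)$ of \cite[\S4]{EZ85} is a positive multiple of the double coset of $\diag(p,p^{-1})$ in the Jacobi group of degree $1$. Embedding its coset representatives gives $T^J(p)^\uparrow$ and $T^J(p)^\downarrow$.

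\begin{lemma}\label{weak}
Let $\Psi:=\Phi|(T^J(p)^\uparrow-T^J(p)^\downarrow)$. Then $\Phi\in\E_{k,m}^{(p)}$ if and only if
\[
\sum_{b\bmod p}\Psi\big(\TT+\sm0bb0,Z\big)=0.
\]
\end{lemma}
\begin{proof}
The upper triangular coset representatives multiply $u$ by $p$, $1$ or $p^{-1}$. Hence the expansion of $\Phi|T^J(p)^\uparrow$ runs over pairs $(N,R)$ with $n_{11},n_{22},r_1,r_2\in\Z$ and $n_{12}\in p^{-1}\Z$. By the calculation in \cite[\S4]{BH07}, which is that of \cite[Theorem 4.5]{EZ85}, the coefficient for $n_{12}\in\Z$ is
\[
C_{pr_1,r_2}(p^2D_1,D_2,pD)+p^{k-2}\chi_{D_1}(p)C_{r_1,r_2}(D_1,D_2,D)+p^{2k-3}C_{\bar pr_1,r_2}(D_1/p^2,D_2,D/p).
\]
The symmetric formula holds for $T^J(p)^\downarrow$. So \eqref{rel} says that the coefficients of $\Psi$ with $n_{12}\in\Z$ vanish. The sum over $b$ selects exactly these.
\end{proof}

Note that \eqref{rel} does not involve the terms with $n_{12}\notin\Z$. For this reason we do not use the implication from (1) to (2) in Theorem \ref{OnePrime}, which is stated in \cite[Theorem 1.1]{BH07}. We shall obtain it by way of (3).

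\section{Hecke theory and the metaplectic group}\label{Hecke}
Let $\psi$ be the character of $\Q\backslash\A$ with $\psi_\infty=e$. A tilde denotes the preimage in the metaplectic double cover of $Sp_2$. All representations of the cover are genuine.

\subsection{Local duality}
Let $p$ be odd. We regard $K_p:=Sp_2(\Z_p)$ and the unipotent radicals as subgroups of $\widetilde{Sp}_2(\Q_p)$ through their unique splittings. Let $K^\uparrow,K^\downarrow\subset K_p$ be the two copies of $SL_2(\Z_p)$. They are interchanged by
\[
w:=\diag\big(\sm0110,\sm0110\big)\in P(\Z_p).
\]
Fix a preimage $\tilde a$ of $\diag(p,p^{-1})^\uparrow$. For a $K_p$-fixed vector $v$ in a smooth representation put
\[
X_pv:=\int_{K^\uparrow}h\tilde av\,dh,\qquad Y_pv:=X_pv-wX_pv,\qquad
Y_p^0v:=\int_{\mathrm{Sym}_2(\Z_p)}\sm1S01Y_pv\,dS,
\]
where both measures have total mass $1$.

We recall the unramified principal series (see \cite{GS12,GI18}). The Weil index of the determinant defines a genuine character $\chi_\psi$ of $\widetilde P(\Q_p)$ which is trivial on $P(\Z_p)$. Let $I(\alpha_1,\alpha_2)$ be the space of smooth functions on $\widetilde{Sp}_2(\Q_p)$ which transform on the left under the Borel subgroup by
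\[
\chi_\psi\cdot\alpha_1^{\ord a_1}\alpha_2^{\ord a_2}\,|a_1|^2|a_2|,
\]
where $a_1,a_2$ are the first two diagonal entries. Its $K_p$-fixed vectors form a line. An irreducible representation is called unramified if it has a non-zero $K_p$-fixed vector. It then embeds in some $I(\alpha_1,\alpha_2)$, and such representations are classified by their Satake parameters, the multisets $\{\alpha_1^{\pm1},\alpha_2^{\pm1}\}$.

The functions which transform under $\widetilde P(\Q_p)$ by $\chi_\psi\cdot\alpha^{\ord\det}|\det|^{3/2}$ form the degenerate principal series $I_P(\alpha)$. It is a subrepresentation of $I(\alpha p^{1/2},\alpha p^{-1/2})$ and contains the $K_p$-fixed line. We call a Satake parameter \emph{degenerate} if for some $\alpha\neq0$ it equals
\begin{equation}\label{deg}
\{\alpha p^{1/2},\ \alpha p^{-1/2},\ \alpha^{-1}p^{1/2},\ \alpha^{-1}p^{-1/2}\}.
\end{equation}

Part (1) of the next result is a local form of the double coset argument in \cite[\S6]{BH07}; compare also \cite{GH15}.

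\begin{proposition}\label{local}
\textup{(1)} If $v\in I_P(\alpha)$ is $K_p$-fixed, then $Y_pv=0$.

\textup{(2)} Let $v\neq0$ be a $K_p$-fixed vector in an irreducible representation $\pi$. Then each of the conditions $Y_pv=0$ and $Y_p^0v=0$ holds if and only if the Satake parameter of $\pi$ is degenerate.
\end{proposition}
\begin{proof}
(1) The preimages of the two copies of $SL_2(\Q_p)$ commute, since $SL_2(\Q_p)$ is perfect. Hence $F:=X_pv$ and $wF$ are fixed by $K^\uparrow K^\downarrow$. Both functions are left invariant under $P(\Z_p)$, and both are determined by their values on the dense subgroup $\Gamma_2$ of $K_p$. By Garrett \cite{Ga84},
\[
\Gamma_2=\bigcup_{d\geq0}\Gamma_\infty\,h_d\,\Gamma^\uparrow\Gamma^\downarrow,\qquad
h_d:=\begin{pmatrix}1&0\\S_d&1\end{pmatrix},\quad S_d:=\begin{pmatrix}0&d\\d&0\end{pmatrix}.
\]
The elements $h_d$ and $w$ of $K_p$ commute. Therefore $(wF)(h_d)=F(h_dw)=F(wh_d)=F(h_d)$, and so $wF=F$.

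(2) If the parameter is \eqref{deg}, then $\pi$ is the unramified subquotient of $I_P(\alpha)$, and (1) gives $Y_pv=0$. This in turn gives $Y_p^0v=0$.

Now suppose that $Y_p^0v=0$. Embed $\pi$ in $I(\alpha_1,\alpha_2)$ so that $v(1)=1$. On the cover of $SL_2(\Q_p)^\uparrow$, the functions $g\mapsto v(g)$ and $g\mapsto v(wg)$ are right $K^\uparrow$-invariant and have value $1$ at the identity. They transform under the Borel subgroup by $\chi_\psi\cdot\beta^{\ord a}|a|$, with $\beta=\alpha_1/p$ and $\beta=\alpha_2$ respectively. The same $\chi_\psi$ occurs both times, because it is a character of a group containing $w$. The integral of such a function over $K^\uparrow\tilde a$ is $c(\beta+\beta^{-1})$, with $c\neq0$ independent of $\beta$. This is the usual eigenvalue of $T(p^2)$ in half-integral weight. Since $Y_pv$ is left invariant under the matrices $\sm1S01$, we obtain
\[
0=(Y_p^0v)(1)=(Y_pv)(1)=c\Big(\frac{\alpha_1}p+\frac p{\alpha_1}-\alpha_2-\frac1{\alpha_2}\Big).
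\]
Thus $\alpha_2^{\pm1}=\alpha_1/p$ for one choice of sign, and the parameter is \eqref{deg} with $\alpha=\alpha_1p^{-1/2}$.
\end{proof}

\subsection{Adelic Jacobi forms}
Let $\mathcal M$ be the space of holomorphic Siegel modular forms of degree $2$, weight $k-\frac12$ and arbitrary level, viewed as a representation of $\widetilde{Sp}_2(\A_f)$. Let $\omega$ be the Schr\"odinger--Weil representation of $\widetilde{Sp}_2(\A_f)\ltimes H(\A_f)$ on the Schwartz space of $\A_f^2$, with central character $\kappa\mapsto\psi(m\kappa)$. The theta decomposition identifies the Jacobi forms of weight $k$, index $m$ and arbitrary level with the representation $\mathcal M\otimes\omega$ of $G_2^J(\A_f)$, where $H$ acts trivially on $\mathcal M$ (see \cite{Ik94}). The slash operator of $\gamma\in G^J_2(\Q)$ becomes the action of $\gamma^{-1}$, and $J_{k,m}^2$ is the space of $G_2^J(\widehat\Z)$-fixed vectors. Formula \eqref{theta} reads
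\[
\Phi=\sum_r g_r\otimes\mathbf 1_r,
\]
where $\mathbf 1_r$ is the characteristic function of $\frac r{2m}+\widehat\Z^2$.

For $p\nmid2m$ the $p$-component of every $\mathbf 1_r$ is the characteristic function $\mathbf 1$ of $\Z_p^2$. It is fixed by $K_p$, and it spans the $H(\Z_p)$-fixed vectors of $\omega_p$. In particular every $g_r$ is $K_p$-fixed.

\begin{lemma}\label{dictionary}
Let $p\nmid2m$. We have $\Phi|T^J(p)^\uparrow=\Phi|T^J(p)^\downarrow$ if and only if $Y_pg_r=0$ for all $r$. We have $\Phi\in\E_{k,m}^{(p)}$ if and only if $Y_p^0g_r=0$ for all $r$.
\end{lemma}
\begin{proof}
Up to a positive factor, $T^J(p)^\uparrow$ applies $\tilde a$, then averages over the first copy of the Heisenberg group of degree $1$ over $\Z_p$, and finally averages over $K^\uparrow$. The vector $\tilde a\mathbf 1$ is already fixed by the second copy. So its Heisenberg average is the orthogonal projection to the line spanned by $\mathbf 1$. This projection is not zero, since $\tilde a\mathbf 1$ is a non-zero multiple of the characteristic function of a lattice. Hence
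\[
\Phi|T^J(p)^\uparrow=c'\sum_r X_pg_r\otimes\mathbf 1_r\qquad\text{with }c'\neq0 .
\]
Conjugation by $w\in K_p$ interchanges the two Hecke operators, and $w$ fixes $\Phi$ and all $\mathbf 1_r$. Thus $\Psi=c'\sum_rY_pg_r\otimes\mathbf 1_r$, which gives the first claim. The sum in Lemma \ref{weak} equals $pc'\sum_rY^0_pg_r\otimes\mathbf 1_r$, which gives the second.
\end{proof}

\section{Eisenstein series and singular Fourier coefficients}\label{Eis}
Let $f$ be the largest integer with $f^2\mid m$. For $t\mid f$ let $A_t$ be the subgroup of order $t$ of $\Z/2m\Z$. Then $r^2\equiv0\pmod{4m}$ holds precisely for $r\in A_f$. We call the numbers $C_{r_1,r_2}(0,0,0)$ with $(r_1,r_2)\in A_f^2$ the constant terms of $\Phi$. The group $\Gamma$ acts transitively on the elements of $A_f^2$ of a given order $d$. By \eqref{GL} the constant term therefore depends only on this order, and we denote it by $c_d(\Phi)$.

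\subsection{Eisenstein series of Siegel type}
Let $k\geq4$ be even. The Siegel Eisenstein series of weight $k-\frac12>3$ and arbitrary level converge absolutely. Let $\mathcal E\subset\mathcal M$ be their span. In adelic terms, $\mathcal E$ is the image under an equivariant map of a direct sum of representations induced from characters of $\widetilde P(\A_f)$. Put
\[
\mathbb S_{k,m}:=J_{k,m}^2\cap(\mathcal E\otimes\omega).
\]

\begin{proposition}\label{EisProp}
Let $k\geq4$ be even.
\begin{enumerate}
\item For $t\mid f$ we have $E_t\in\mathbb S_{k,m}$. Moreover $c_d(E_t)$ is $1$ if $d\mid t$ and $0$ otherwise.
\item If $\Phi\in\mathbb S_{k,m}$ and $p\nmid2m$, then $\Phi|T^J(p)^\uparrow=\Phi|T^J(p)^\downarrow$. In particular $\mathbb S_{k,m}\subset\E_{k,m}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) In the definition of $E^{J,2}_{k,m/t^2}$ in \cite[\S6]{BH07} we first sum over the Heisenberg group. This gives
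\[
E_t=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_2}\Big(\sum_{r\in A_t^2}\Theta_r\Big)\Big|_{k,m}\gamma ,
\]
and for $k=4$ we take this formula as the definition. By the transformation law of the $\Theta_r$, the components of $E_t$ are
\[
g_r(\TT)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_2}a_r(\gamma)\,j(\gamma,\TT)^{\frac12-k}.
\]
Here $j$ is the usual determinant factor of automorphy, and the $a_r$ are matrix coefficients of a representation of a finite congruence quotient. So the series converge, also for $k=4$, and $g_r\in\mathcal E$. If $\TT=iy\sm1001$ and $y\to\infty$, only the trivial coset contributes. Hence $g_r$ has constant term $1$ for $r\in A_t^2$ and $0$ for all other $r$.

(2) A $K_p$-fixed vector of $\mathcal E$ is a finite sum of images of $K_p$-fixed vectors in representations $I_P(\alpha)$. Now apply Proposition \ref{local}(1) and Lemma \ref{dictionary}.
\end{proof}

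\subsection{Reduction to cusp forms}
\begin{proposition}\label{reduction}
Let $p\nmid2m$ and $\Phi\in\E_{k,m}^{(p)}$. If $k$ is odd or $k=2$, then $\Phi$ is a cusp form. If $k\geq4$ is even, then $\Phi$ is the sum of a linear combination of the $E_t$ and a cusp form in $\E_{k,m}^{(p)}$.
\end{proposition}
\begin{proof}
For $s\in A_f$ define
\[
\phi_s(\tau,z):=\sum_{n,r\in\Z}C_{r,s}(r^2-4mn,0,0)\,e(n\tau+rz).
\]
To obtain this function from $\Phi$, put $u=0$, take the component $s$ of the theta decomposition in $(\zeta,z_2)$, and let $\zeta\to i\infty$. Hence $\phi_s$ lies in the space $J_{k,m}$ of Jacobi forms of degree $1$.

We first remove the constant terms. If $k\geq4$ is even, the matrix $(c_d(E_t))$ is unitriangular. By Proposition \ref{EisProp} we can subtract a combination of the $E_t$ and assume that all $c_d(\Phi)$ vanish. If $k$ is odd, \eqref{GL} with $U=\diag(1,-1)$ gives $C_{r,0}(0,0,0)=0$, so all $c_d(\Phi)$ vanish.

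Let $k=2$ and $t\mid f$. Since $t^2\mid m$, the operators $|(\lambda,\mu,0)$ with $\lambda,\mu\in t^{-1}\Z$ define an action of the abelian group $t^{-1}\Z^2$, which is normalized by $\Gamma$. Therefore
\[
\sum_{\lambda,\mu\in t^{-1}\Z/\Z}\big(\phi_0|(\lambda,\mu,0)\big)(\tau,0)
=\sum_{\lambda,\mu}\ \sum_{r\in\Z,\ D_1\leq0}C_{r,0}(D_1,0,0)\,e(r\mu)\,e\Big(\frac{(r+2m\lambda)^2-D_1}{4m}\tau\Big)
\]
is a modular form of weight $2$ for $\Gamma$, and so it is zero. Its constant term is $t\sum_{r\in A_t}C_{r,0}(0,0,0)$. This is a combination of the $c_d(\Phi)$ with $d\mid t$, with positive coefficients. By induction on $t$, all $c_t(\Phi)$ vanish.

In each case the $\phi_s$ are now cusp forms. We claim that they are zero. For $k=1$ this is Skoruppa's theorem $J_{1,m}=\{0\}$ \cite[Theorem 5.7]{EZ85}. Let $k\geq2$. Relation \eqref{rel} with $D_2=D=0$ and $r_2=s$, together with \cite[Theorem 4.5]{EZ85}, gives
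\[
\phi_s|T^J(p)=\phi_{ps}+p^{2k-3}\phi_{\bar ps}.
\]
Let $h$ be the order of $p$ modulo $2m$ and let $\varrho^h=1$. Then $T^J(p)$ multiplies $\sum_{j\bmod h}\varrho^{-j}\phi_{p^js}$ by $\varrho+\varrho^{-1}p^{2k-3}$.

By Skoruppa and Zagier \cite{SZ88}, every eigenvalue of $T^J(p)$ on the cusp forms in $J_{k,m}$ is an eigenvalue of $T(p)$ on $S_{2k-2}(\Gamma_0(m))$. It is therefore real, and by Deligne's bound its absolute value is at most $2p^{k-3/2}$. But $\varrho+\varrho^{-1}p^{2k-3}$ is real only for $\varrho=\pm1$, and then its absolute value is $1+p^{2k-3}>2p^{k-3/2}$. So the above sum vanishes for every $\varrho$, and $\phi_s=0$.

Every singular $\Delta$ is $\Gamma$-equivalent to one with $D_2=D=0$. By \eqref{GL} it follows that $\Phi$ is a cusp form.
\end{proof}

\section{Proof of Theorem \ref{Basis}}\label{Mean}
Until the proof of the theorem, let $\Phi\in J_{k,m}^2$ be a cusp form. The letter $q$ denotes a prime, and ``almost all'' means all but finitely many. For a pair $Q$ with definite $\Delta$ put
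\[
\delta_Q(q):=q^{2-k}\,C\big(Q[\diag(q,1)]\big)-\chi_{D_2}(q)\,C(Q).
\]
We show that the duality relation makes $\delta_Q$ depend only on the class of $Q$, while the mean values of $\delta_Q$ depend on $D_2$.

\begin{lemma}\label{class}
Fix $Q$ and $U\in\Gamma$. For almost all $q$ such that $\Phi\in\E_{k,m}^{(q)}$ we have $\delta_{Q[U]}(q)=\delta_Q(q)$.
\end{lemma}
\begin{proof}
It suffices to treat the generators $V=\sm1011$ and $W=\sm0{-1}10$ of $\Gamma$, for all $Q$. The matrix $V$ does not change $D_2$, and $V\diag(q,1)=\diag(q,1)V^q$. So the claim for $V$ follows from \eqref{GL}. The matrix $W$ interchanges $D_1$ and $D_2$, and $W\diag(q,1)=\diag(1,q)W$. Hence
\begin{align*}
\delta_Q(q)&=q^{2-k}C_{qr_1,r_2}(q^2D_1,D_2,qD)-\chi_{D_2}(q)C(Q),\\
\delta_{Q[W]}(q)&=q^{2-k}C_{r_1,qr_2}(D_1,q^2D_2,qD)-\chi_{D_1}(q)C(Q).
\end{align*}
If $q\nmid D_1D_2$, the last line of \eqref{rel} vanishes, and the relation says that these two numbers agree.
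\end{proof}

For a function $b$ defined on almost all primes we write
\[
\Av(b):=\lim_{s\to1^+}\Big(\log\frac1{s-1}\Big)^{-1}\sum_q b(q)q^{-s}
\]
if the limit exists. We use the following fact. Let $F$ be an elliptic cusp form of positive integral weight which is an eigenform of the Hecke operators prime to its level. Let $\lambda_F(n)$ be its eigenvalues in the unitary normalization and $\rho$ its automorphic representation. Then, for a Dirichlet character $\xi$,
\begin{equation}\label{RS}
\Av\big(\xi\,|\lambda_F|^2\big)=\begin{cases}1&\text{if }\rho\otimes\xi\simeq\rho,\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, by the bounds of Deligne and Deligne--Serre the left side is the order of the pole at $s=1$ of the partial Rankin--Selberg $L$-function of $\rho\otimes\xi$ and $\rho^\vee$. This function has a simple pole in the first case, and it is holomorphic and non-zero at $s=1$ in the second \cite{JS81,Sh81}.

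\begin{lemma}\label{mean}
We have $\Av(\chi_{D_2}\delta_Q)=-C(Q)$. If the conductor of a Dirichlet character $\xi$ has a prime factor which does not divide $D_2$, then $\Av(\xi\delta_Q)=0$.
\end{lemma}
\begin{proof}
Put $M:=\sm{n_{22}}{r_2/2}{r_2/2}{m}$ and $L:=\det(2M)=|D_2|$. The coefficient of $e(n_{22}\zeta+r_2z_2)$ in $\Phi$ is a Jacobi cusp form of degree $1$, weight $k$ and matrix index $M$ in the variables $\tau$ and $(u,z_1)$. Write its theta decomposition as $\sum_y h_y\vartheta_y$, with $y\in\Z^2/\Z^2(2M)$ and $h_y(\tau)=\sum_{n>0}b_y(n)e(n\tau/L)$. Let
\[
x:=(n_{12},r_1),\qquad n_0:=L\big(n_{11}-\tfrac14xM^{-1}x^t\big)\in\Z_{>0}.
\]
Then $C(Q)=b_x(n_0)$ and $C(Q[\diag(q,1)])=b_{qx}(q^2n_0)$.

The span of the $h_y$ is stable under $\Gamma$ in weight $k-1$, so the $h_y$ vanish at all cusps. The level of $2M$ divides $L$. For $\gamma=\sm abcd\in\Gamma$ with $b\equiv c\equiv0\pmod L$, the transformation law of binary theta series \cite[Ch.~IX]{Sc74} gives $\vartheta_y|\gamma=\chi_{D_2}(d)\vartheta_{ay}$. Consequently $h_y|_{k-1}\gamma=\chi_{D_2}(d)h_{ay}$.

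We expand with respect to the characters $\nu$ modulo $L$:
\[
h_{ax}(L\tau)=\sum_{\nu}\nu(a)H_\nu(\tau)\qquad\big((a,L)=1\big).
\]
The transformation law shows that $H_\nu\in S_{k-1}(\Gamma_0(L^2),\chi_{D_2}\bar\nu)$. For $k=1$ these spaces are zero, and the sums below are empty. Split each $H_\nu$ into eigenforms of the Hecke operators prime to $L$. We obtain a finite sum $h_{ax}(L\tau)=\sum_j\nu_j(a)F_j(\tau)$, where the eigenform $F_j$ has character $\varepsilon_j=\chi_{D_2}\bar\nu_j$. Let $a_j$ be the $n_0$th Fourier coefficient of $F_j$. Then $\sum_ja_j=C(Q)$.

Let $q\nmid Ln_0$. The coefficient of $F_j$ at $q^2n_0$ is $q^{k-2}\lambda_{F_j}(q^2)a_j$. Since $\lambda_{F_j}(q)=\varepsilon_j(q)\overline{\lambda_{F_j}(q)}$, we have
\[
\lambda_{F_j}(q^2)=\lambda_{F_j}(q)^2-\varepsilon_j(q)=\varepsilon_j(q)\big(|\lambda_{F_j}(q)|^2-1\big).
\]
Using $\nu_j\varepsilon_j=\chi_{D_2}$ we arrive at
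\[
\delta_Q(q)=\chi_{D_2}(q)\sum_ja_j\big(|\lambda_{F_j}(q)|^2-2\big).
\]
The first claim now follows from \eqref{RS}. In the second, $\xi\chi_{D_2}$ is ramified at a prime at which all $F_j$ are unramified. So this character is non-trivial, and twisting by it fixes none of their representations. Now \eqref{RS} and Dirichlet's theorem give $\Av(\xi\delta_Q)=0$.
\end{proof}

\begin{proposition}\label{split}
Let $\eta$ be a real primitive Dirichlet character. Assume that the cusp form $\Phi$ lies in $\E_{k,m}^{(q)}$ for almost all $q$ with $\eta(q)=1$.
\begin{enumerate}
\item If $\eta$ is trivial, then $\Phi=0$.
\item If a prime $\ell$ divides the conductor of $\eta$, then $C(Q)=0$ whenever $\ell\nmid D_2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\ell:=1$ in case (1). In both cases let $Q$ be a pair with definite $\Delta$ and $(\ell,D_2)=1$. We must show that $C(Q)=0$.

Choose an odd prime $\ell'$, dividing neither $D_2$ nor the conductor of $\eta$, such that $-\det\Delta$ is a non-zero square modulo $\ell'$. Over $\Z_{\ell'}$ the binary form $\Delta$ is equivalent to $xy$, so it represents $\ell'$ by a primitive vector. Choose $U\in\Gamma$ which is congruent to the identity modulo $\ell$ and whose second column is congruent to this vector modulo ${\ell'}^2$. Let $Q':=Q[U]$, and let $D_2'$ be its invariant $D_2$. Then $D_2'$ is prime to $\ell$ and is divisible by $\ell'$ exactly once.

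By Lemma \ref{class}, the identity
\[
(1+\eta)\chi_{D_2'}\,\delta_{Q'}=(1+\eta)\chi_{D_2'}\,\delta_Q
\]
holds at almost all primes. We evaluate both mean values with Lemma \ref{mean}. The characters $\chi_{D_2'}$ and $\eta\chi_{D_2'}$ are ramified at $\ell'\nmid D_2$, so the right side has mean $0$. In case (1) the left side has mean $-2C(Q')$. In case (2) the character $\eta\chi_{D_2'}$ is ramified at $\ell\nmid D_2'$, so the left side has mean $-C(Q')$. Hence $C(Q)=C(Q')=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Basis}]
By Proposition \ref{split}(1) there is no non-zero cusp form in $\E_{k,m}$. For even $k\geq4$, Proposition \ref{EisProp} shows that the $E_t$ are linearly independent elements of $\E_{k,m}$. The theorem now follows from Proposition \ref{reduction}.
\end{proof}

\section{Proofs of Theorems \ref{OnePrime} and \ref{Invariance}}\label{Last}
\subsection{From one prime to half of the primes}
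We use the classification of the discrete spectrum in the following form.

\begin{theorem}[Arthur, Gan--Ichino]\label{GI}
Let $\pi$ be an irreducible cuspidal automorphic representation of $\widetilde{Sp}_2(\A)$. There are self-dual unitary cuspidal representations $\sigma_i$ of $GL_{n_i}(\A)$ and integers $d_i\geq1$, with all $n_id_i$ even and $\sum_in_id_i=4$, such that the following holds. If $q$ is odd and $\pi_q$ is unramified, then all $\sigma_{i,q}$ are unramified, and the Satake parameter of $\pi_q$ is the union of the strings
\begin{equation}\label{string}
\{\beta q^{(d_i-1)/2},\ \beta q^{(d_i-3)/2},\ \dots,\ \beta q^{(1-d_i)/2}\},
\end{equation}
taken over all $i$ and the $n_i$ entries $\beta$ of the Satake parameter of $\sigma_{i,q}$.
\end{theorem}

For almost all $q$ this is \cite[Theorem 1.1]{GI18}. Since we need it at a prescribed prime, we recall why there are no exceptions. Let $\phi=\bigoplus_i\sigma_i\boxtimes S_{d_i}$ and $n>5$. By the proof of \cite[Proposition 3.1]{GI18}, the theta lift of $\pi$ to the split group $SO_{2n+1}$ occurs in the discrete spectrum, with Arthur parameter $\phi\oplus S_{2n-4}$. Its component at $q$ is unramified, and its Satake parameter is that of $\pi_q$ together with the string of $S_{2n-4}$. By \cite[Theorem 1.5.2]{Ar13} this component lies in the local Arthur packet. Such a packet has an unramified member only if its parameter is unramified, and the member is then the one with the expected Satake parameter. This is \cite[Lemma 4.1.1]{Ta17}; the packets of non-unitary parameters are parabolically induced from those considered there. The corresponding statements on the metaplectic group itself are also proved in \cite{Li24}.

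\begin{proposition}\label{spread}
Let $\pi$ be as in Theorem \ref{GI} and unramified at all primes not dividing $2m$. Assume that its Satake parameter is degenerate at one prime $p\nmid 2m$. Then there is a real primitive Dirichlet character $\eta$, unramified at all primes not dividing $2m$, such that the Satake parameter is degenerate at every $q\nmid2m$ with $\eta(q)=1$.
\end{proposition}
\begin{proof}
By Jacquet and Shalika \cite{JS81}, the numbers $\beta$ at $p$ satisfy $p^{-1/2}<|\beta|<p^{1/2}$. So each string \eqref{string} at $p$ has exactly one element with absolute value in $(p^{-1/2},p^{1/2}]$. The multiset \eqref{deg} has at most two such elements. Hence $\sum_in_i\leq2$. As the $n_id_i$ are even, two cases remain.

In the first case there is a single character $\sigma_1$, with $\sigma_1^2=1$ and $d_1=4$. Then for each $q\nmid 2m$ the parameter is degenerate with $\alpha=\sigma_{1,q}(q)q$, and we take $\eta=1$.

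In the second case all $d_i$ equal $2$ and $\sum_in_i=2$. Let $\eta$ be the product of the central characters of the $\sigma_i$. It is real by self-duality, and it is unramified at all $q\nmid 2m$. At such a prime the parameter is $\{\beta_1q^{\pm1/2},\beta_2q^{\pm1/2}\}$ with $\beta_1\beta_2=\eta(q)$. This is degenerate if $\eta(q)=1$.
\end{proof}

\subsection{Lowering the index}
The following argument is familiar in degree $1$ (see \cite[\S3]{SZ88}).

\begin{lemma}\label{descent}
Let $\Phi\in\E_{k,m}^{(p)}$ be a non-zero cusp form and let $\ell\mid 2m$ be a prime. Assume that $C(Q)=0$ whenever $\ell\nmid D_2$. Then $\ell^2\mid m$, and $\Phi(\TT,Z/\ell)$ is a non-zero cusp form in $\E_{k,m/\ell^2}^{(p)}$.
\end{lemma}
\begin{proof}
Since $D_2\equiv r_2^2\pmod\ell$, only pairs with $\ell\mid r_2$ occur in $\Phi$. By \eqref{GL} they also satisfy $\ell\mid r_1$. Hence $\Phi$ is invariant under $(0,\mu/\ell,0)$ for all $\mu\in\Z^2$. The group $\Gamma_2$ is transitive on the primitive vectors of $\Z^4$. Conjugating, we see that $\Phi$ is invariant under $(\lambda/\ell,\mu/\ell,0)$ for all $\lambda,\mu\in\Z^2$. By \eqref{law} it is then invariant under $(0,0,\ell^{-2})$, which acts by $e(m/\ell^2)$. Thus $\ell^2\mid m$.

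The same invariance shows that $\Phi(\TT,Z/\ell)$ is a Jacobi cusp form of index $m/\ell^2$. Its coefficient at $(N,R)$ is $C(N,\ell R)$. The matrix $\Delta$ of $(N,\ell R)$ for the index $m$ is $\ell^2$ times that of $(N,R)$ for the index $m/\ell^2$. Since $\chi_{\ell^2d}(p)=\chi_d(p)$, relation \eqref{rel} carries over.
\end{proof}

\begin{proof}[Proof of Theorem \ref{OnePrime}]
Theorem \ref{Basis} and Proposition \ref{EisProp} show that (3) implies (2), and Lemma \ref{weak} shows that (2) implies (1). To deduce (3) from (1), it suffices by Proposition \ref{reduction} to prove that $\E_{k,m}^{(p)}$ contains no non-zero cusp form.

Fix $k$ and $p$, and suppose that $m$ is the smallest index prime to $p$ for which such a form $\Phi$ exists. The cusp forms in $\mathcal M$ are a direct sum of irreducible representations $\pi_f$, the finite parts of cuspidal automorphic representations $\pi$. The projections to the summands $\pi_f\otimes\omega$ commute with $G_2^J(\A_f)$, and they preserve the equations $Y_p^0g_r=0$ of Lemma \ref{dictionary}. Replacing $\Phi$ by a non-zero projection, we may assume that all $g_r$ lie in one $\pi_f$.

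For $q\nmid2m$ the $g_r$ are $K_q$-fixed. So $\pi_q$ is unramified, and each $g_r$ has the form $v_q\otimes g_r'$, where $v_q$ spans the $K_q$-fixed line of $\pi_q$. In particular $Y_p^0v_p=0$. By Proposition \ref{local}(2) the Satake parameter at $p$ is degenerate.

Let $\eta$ be the character from Proposition \ref{spread}. Proposition \ref{local}(2) and Lemma \ref{dictionary} give $\Phi\in\E_{k,m}^{(q)}$ for all $q\nmid2m$ with $\eta(q)=1$. By Proposition \ref{split}(1), $\eta$ is not trivial. Let $\ell$ be a prime factor of its conductor. Then $\ell\mid2m$, and Proposition \ref{split}(2) shows that Lemma \ref{descent} applies. We obtain a non-zero cusp form in $\E^{(p)}_{k,m/\ell^2}$, which contradicts the choice of $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Invariance}]
By Theorem \ref{OnePrime} it suffices to treat $\E_{k,m}$, and by Theorem \ref{Basis} we may assume that $k\geq4$ is even. Theorem \ref{Basis} and Proposition \ref{EisProp} give $\E_{k,m}=\mathbb S_{k,m}$. This is the space of $G_2^J(\widehat\Z)$-fixed vectors in the representation $\mathcal E\otimes\omega$ of $G_2^J(\A_f)$. It is therefore stable under every double coset operator.
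\end{proof}

\end{document}
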